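\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\MM}{\mathbb M}
\newcommand{\GG}{\mathbb G}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bfy}{\mathbf y}
\newcommand{\OA}{O_{\mathcal A}}
\newcommand{\Pac}{P_{ac}(H)}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\LL}{L^1\to L^\infty}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
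\DeclareMathOperator{\re}{Re}

\title[Sharp decay estimates for Beam equations]
{Sharp decay estimates for Beam equations in dimension three under a first moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $L^1$--$L^\infty$ decay rates of the beam equation
$$u_{tt}+Hu=0,\qquad H=\Delta^2+V,$$
on $\R^3$ for every real potential with $\jp{x}V\in L^1$. Embedded eigenvalues and all types of zero resonance are allowed. The estimates
$$\big\|\cos(t\sqrt H)\Pac\big\|_{\LL}\lesssim|t|^{-\frac32},\qquad
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}\Pac\Big\|_{\LL}\lesssim|t|^{-\frac12}$$
hold if and only if each solution of $H\phi=0$ that vanishes at infinity is $O(|x|^{-3})$. Otherwise the two operators behave like $t^{-1/2}\Pi$ and $2t^{1/2}\Pi$ as $t\to+\infty$, with a nonzero operator $\Pi$ whose rank we compute. In particular, $|V|\lesssim\jp{x}^{-\beta}$ with $\beta>4$ is enough in all cases. Chen, Li, Soffer and Yao had conjectured this for the regular case. We show by an example that $\beta=4$ is not enough.
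\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
We study the long time behaviour of solutions to the beam equation
\begin{equation}\label{beam}
\begin{cases}
u_{tt}+(\Delta^2+V(x))u=0,\qquad (t,x)\in\R\times\R^3,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
for a real potential satisfying
\begin{equation}\label{V}
\int_{\R^3}\jp{x}|V(x)|\,dx<\infty,\qquad \jp x=(1+|x|^2)^{1/2}.
\end{equation}
An integrable potential on $\R^3$ is infinitesimally form bounded with respect to $\Delta^2$, so the form sum $H=\Delta^2+V$ is self-adjoint with form domain $H^2(\R^3)$. Eigenfunctions give rise to solutions that do not decay. One therefore considers
$$u_c(t)=\cos(t\sqrt H)\Pac u_0+\frac{\sin(t\sqrt H)}{\sqrt H}\Pac u_1,$$
where $\Pac$ projects onto the absolutely continuous subspace. For $V=0$, the $\LL$ norms of these two propagators are constant multiples of $|t|^{-3/2}$ and $|t|^{-1/2}$.

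Chen, Li, Soffer and Yao \cite{CLSY} treated potentials with $|V|\lesssim\jp x^{-\beta}$ for which $H$ has no positive eigenvalue. They obtained the free rates when zero is regular ($\beta>7$) or a first-kind resonance ($\beta>11$). For a second-kind resonance ($\beta>19$) and for a zero eigenvalue ($\beta>23$), they obtained the upper bounds $|t|^{-1/2}$ and $|t|^{1/2}$, and recovered the free rates after subtracting operators of finite rank. In \cite[Remark 1.4]{CLSY} they conjectured that $\beta>4$ is the right condition in the regular case, and that local singularities can be allowed.

In this paper we replace all four decay conditions by \eqref{V} and remove the assumption on positive eigenvalues. We also find the exact decay rate for each potential in this class, and prove that the weight in \eqref{V} cannot be lowered.

\subsection{Main results}
We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $V$, and $A\sim B$ for $A\lesssim B\lesssim A$. For $k=1,2,3,4$ let
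$$\cN_k=\big\{\phi:\R^3\to\R\ \big|\ \jp x^{k-1}\phi\in L^\infty,\ \ \Delta^2\phi+V\phi=0\ \text{as distributions}\big\}.$$
By Proposition \ref{class} below, these spaces are finite dimensional, $\cN_2$ consists of the bounded solutions that vanish at infinity, and $\cN_3$ spans $\ker H$. Zero is called \emph{regular} if $\cN_1=0$. It is a \emph{resonance of the first kind} if $\cN_1\ne0=\cN_2$, of the \emph{second kind} if $\cN_2\neq0=\cN_3$, and of the \emph{third kind} (an eigenvalue) if $\cN_3\ne0$. For the potentials of \cite{CLSY,EGT}, this agrees with the classification used there.

\begin{theorem}\label{main1}
Assume \eqref{V} and $\cN_2=\cN_4$. Then for all $t\neq0$,
\begin{equation}\label{freerates}
\big\|\cos(t\sqrt H)\Pac\big\|_{\LL}\sim|t|^{-\frac32},\qquad
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}\Pac\Big\|_{\LL}\sim|t|^{-\frac12}.
\end{equation}
Moreover, $\|e^{-it\sqrt H}\Pac\|_{\LL}\lesssim|t|^{-3/2}$ and $\|e^{-itH}\Pac\|_{\LL}\lesssim|t|^{-3/4}$.
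\end{theorem}

\begin{remark}
We comment on the two hypotheses.
\begin{itemize}
\item[(i)] The condition $\cN_2=\cN_4$ holds when zero is regular or a first-kind resonance. It also permits a zero eigenvalue.
\item[(ii)] Condition \eqref{V} holds if $\jp x^\beta V\in L^p$ for some $\beta>4$ and $1\le p\le\infty$. It is scaling critical at infinity, since $\int|x||V|\,dx$ is invariant under $V\mapsto r^4V(r\,\cdot)$.
\end{itemize}
\end{remark}

For all the remaining potentials, exactly one power of $t$ is lost.

\begin{theorem}\label{main2}
Assume \eqref{V} and $\cN_2\ne\cN_4$. There are operators $A_t,B_t$ of rank at most $2\dim\cN_2$, with $\|A_t\|_{\LL}\lesssim|t|^{-1/2}$ and $\|B_t\|_{\LL}\lesssim|t|^{1/2}$, such that for $t\ne0$,
\begin{equation}\label{rem}
\begin{split}
\big\|\cos(t\sqrt H)\Pac-A_t\big\|_{\LL}&\lesssim|t|^{-\frac32},\\
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}\Pac-B_t\Big\|_{\LL}&\lesssim|t|^{-\frac12}.
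\end{split}
\end{equation}
Furthermore, there is a nonnegative operator $\Pi:L^1\to L^\infty$ of rank $\dim\cN_2-\dim\cN_4$ such that, in the $\LL$ norm,
\begin{equation}\label{limits}
|t|^{\frac12}A_t\to\Pi,\qquad \sgn(t)|t|^{-\frac12}B_t\to2\Pi\qquad(|t|\to\infty).
\end{equation}
In particular, for large $|t|$ the two norms in \eqref{freerates} are comparable to $|t|^{-1/2}$ and $|t|^{1/2}$.
\end{theorem}

Our last theorem shows that the free rates can fail for $\beta=4$, even under the spectral assumptions of \cite[Theorem 1.1]{CLSY}. Hence $\jp x$ cannot be replaced in \eqref{V} by $\jp x^s$ with $s<1$. We put $L^2_{-\sigma}=\jp x^\sigma L^2$.

\begin{theorem}\label{main3}
For every $\varepsilon>0$ there are a smooth real radial potential with $|V|\le\varepsilon\jp x^{-4}$ and a real function $f\in C_c^\infty(\R^3)$ with the following properties.
\begin{itemize}
\item[(i)] $H$ has no positive eigenvalue, and $H\phi=0$ has no nonzero solution in $\bigcap_{\sigma>3/2}L^2_{-\sigma}$. In particular, $\cN_1=0$.
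\item[(ii)] Both $t^{3/2}\big(f,\cos(t\sqrt H)\Pac f\big)$ and $t^{1/2}\big(f,H^{-1/2}\sin(t\sqrt H)\Pac f\big)$ are unbounded as $t\to+\infty$.
\end{itemize}
\end{theorem}

\subsection{Further remarks and background}

\subsubsection{Fourth order operators}
The zero resonances of $\Delta^2+V$ on $\R^3$ were classified by Erdo\u{g}an, Green and Toprak \cite{EGT}, who proved decay estimates for $e^{-itH}$. Weighted, pointwise and smoothing versions are in \cite{GG,CHHZ,LWWY}. The beam equation was studied on the line in \cite{CWY} and in the plane in \cite{CCWY}. The latter paper obtains sharp rates that depend on moments of the zero energy states. All of these works impose pointwise decay on $V$ that is stronger than scaling requires. Scaling-critical potentials for $(-\Delta)^m+V$ on $\R^n$ were reached by Erdo\u{g}an, Goldberg and Green \cite{EGG} for $2m<n<4m$, a range that excludes the present case. Wave operators give $L^p$--$L^{p'}$ estimates \cite{CSWY}, but they need not be bounded on $L^1(\R^3)$ or $L^\infty(\R^3)$ \cite{MWY}.

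\subsubsection{Embedded eigenvalues}
The operator $H$ can have positive eigenvalues even for $V\in C_c^\infty$, see \cite{FSWY}. To our knowledge, their absence is assumed in all earlier $L^1$--$L^\infty$ estimates for \eqref{beam}. We show, by a bootstrap in the manner of Agmon \cite{Agmon}, that the corresponding eigenfunctions are integrable, and deduce that they do not affect the decay. This is suggested by a theorem of Goldberg \cite{Gol} on integrable zero energy eigenfunctions of $-\Delta+V$.

\subsubsection{Wiener algebra methods}
For $-\Delta+V$, Wiener's lemma was used by Goldberg and Schlag \cite{GS} on the line, and in operator-valued form by Beceanu and Goldberg \cite{BG} on $\R^3$. Beceanu \cite{Bec} extended the latter method to threshold singularities. Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} showed that on the line one moment of $V$ suffices even in the resonant case. We follow these papers in measuring the resolvent in a Wiener algebra.

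\subsection{The outline of the proof}
Throughout, $(f,g)=\int fg$ is bilinear, $f\otimes g$ has kernel $f(x)g(y)$, and real and imaginary parts of operators are taken kernelwise. The kernel of $(\Delta^2-\lambda^4-i0)^{-1}$ is
$$R_0(\lambda;x,y)=\lambda^{-1}F(\lambda|x-y|),\qquad F(p)=\frac{e^{ip}-e^{-p}}{8\pi p}.$$
Write $V=Uv^2$, where $v=|V|^{1/2}$ and $U(x)\in\{1,-1\}$. Set $M(\lambda)=U+vR_0(\lambda)v$ and, when $M(\lambda)$ is invertible on $L^2$,
\begin{equation}\label{res}
R(\lambda)=R_0(\lambda)-R_0(\lambda)vM(\lambda)^{-1}vR_0(\lambda).
\end{equation}
For $0<\arg\lambda<\pi/4$ this is the symmetric resolvent identity for $(H-\lambda^4)^{-1}$. In the closed sector, the kernel $R_0$ is $O(1/|\lambda|)$ and continuous in $\lambda\ne0$, so $M(\lambda)$ is norm continuous. Thus, on any compact interval of $\lambda>0$ where $M(\lambda)$ is invertible, the resolvent kernel converges boundedly to $R(\lambda;x,y)$, and the corresponding spectrum is purely absolutely continuous. By Stone's formula,
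\begin{equation}\label{stone}
\big[m(H^{1/4})\Pac\big](x,y)=\frac4\pi\int_0^\infty m(\lambda)\lambda^3\im R(\lambda;x,y)\,d\lambda
\end{equation}
when tested against $L^1\cap L^2$. Here $m$ is any bounded Borel function whose support is compact and contains only finitely many points at which $M$ is not invertible. So far only $V\in L^1$ has been used.

Under \eqref{V}, the usual expansion of $M(\lambda)$ at zero is unavailable, because already $v(x)|x-y|v(y)$ may be unbounded on $L^2$. We instead split $R_0$, as in Krein's formula, into a rank one term and the resolvent $D$ of $\Delta^2$ with the constraint $u(0)=0$. The kernel of $D$ is $O(\min(|x|,|y|))$, so one moment of $V$ makes $vDv$ Hilbert--Schmidt. A related subtraction in both variables appears in \cite{GG}.

We then expand in $\lambda$ only on the finite dimensional space of zero energy states. A state $\phi\in\cN_k$ requires $k$ moments of $V\phi$. The decay of $\phi$ supplies $k-1$ of them and \eqref{V} supplies the last, which explains why one condition serves for every resonance type. The resulting matrix is inverted by rescaling it and rotating $\lambda$ by $e^{i\pi/4}$, a device used by Cheng, Huang, Huang and Zheng \cite{CHHZ}.

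Section 2 contains the estimates for the free resolvent and the abstract tools. Sections 3 and 4 treat low and high energies, and Section 5 proves Theorem \ref{main3}. The zero energy states are classified in the Appendix.

\section{The free resolvent and oscillatory integrals}

Let $I\subset[0,\infty)$ be a closed interval. Denote by $\cW(I)$ the space of functions on $I$ of the form $u(\lambda)=\int_\R e^{i\rho\lambda}d\nu(\rho)$, normed by the infimum of the total variations of such complex measures $\nu$. Let $\cA(I)$ consist of those $u\in\cW(I)\cap C^1(I\setminus\{0\})$ for which $\lambda u'$ extends to an element of $\cW(I)$, with the norm
$$\|u\|_{\cA(I)}=\|u\|_{\cW(I)}+\theta_I\|\lambda u'\|_{\cW(I)},\qquad\theta_I=1-\frac{\inf I}{\sup I}.$$
This is a unital Banach algebra. Its norm dominates the supremum norm, does not increase under restriction, and is invariant under complex conjugation and dilation. We abbreviate $\cA=\cA([0,\infty))$. By Cauchy--Schwarz, $H^1(I)\subset\cW(I)$. For compact $I$ the algebra is separable, so the $\cA(I)$-valued integrals below raise no measurability problem.

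The notation $u=\OA(\lambda^s)$ on $I$ means that $\lambda^{-s}u$ extends to an element of $\cA(I)$ whose norm is bounded uniformly in the spatial variables.

\begin{lemma}\label{alg}
\begin{itemize}
\item[(i)] If $u\in\cA(J)$ and $\lambda_0\in J$, then $\|u-u(\lambda_0)\|_{\cA(I)}\to0$ as $I=J\cap[\lambda_0-\epsilon,\lambda_0+\epsilon]$ shrinks. Hence a matrix over $\cA(J)$ that is invertible at $\lambda_0$ is invertible over $\cA(I)$ for small $\epsilon$.
\item[(ii)] If $\|u\|_{\cA(I)}\le r$ and $\|\lambda u\|_{\cA(I)}\le1$, then $\|\lambda^{1/2}u\|_{\cA(I)}\lesssim r^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Rescaling $I$ to unit length and using $H^1\subset\cW$ gives
$$\|e^{i\rho\lambda}-e^{i\rho\lambda_0}\|_{\cW(I)}\lesssim\min(1,|\rho||I|).$$
By dominated convergence, $\|w-w(\lambda_0)\|_{\cW(I)}\to0$ for every $w\in\cW(J)$. If $\lambda_0>0$, then $\theta_I\to0$ and we are done. If $\lambda_0=0$, we apply this also to $w=\lambda u'$, which vanishes at $0$ because $u$ is bounded.

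(ii) Let $\varrho(p)=p^{1/2}/(1+p)$. Its smooth dyadic piece at $p\sim2^j$, rescaled to $p\sim1$, has $H^2$ norm $O(2^{-|j|/2})$. Thus $\varrho\in\cA$. Now use the identity $\lambda^{1/2}u=r^{-1/2}\varrho(r\lambda)(u+r\lambda u)$.
\end{proof}

Write $F(p)=\sum_{n\ge0}a_np^n$, and put $\omega=e^{i\pi/4}$ and $b_n=\omega^{n-1}a_n$. Since
$$a_n=\frac{i^{n+1}-(-1)^{n+1}}{8\pi(n+1)!},$$
the numbers $b_n$ are real, and
\begin{equation}\label{signs}
a_0=\frac{1+i}{8\pi},\qquad a_1=-\frac1{8\pi},\qquad a_3=a_7=0,\qquad b_0,b_2>0,\qquad b_4,b_6<0.
\end{equation}
The functions $G_0(z)=a_1|z|$ and $G_4(z)=a_5|z|^5$ satisfy $\Delta^2G_0=\delta_0$ and $\Delta^2G_4=G_0$. Define
$$K(z)=F(|z|)-G_0(z),\qquad\widetilde K(z)=K(z)-G_4(z).$$
The lowest odd power of $|z|$ is $|z|^5$ in $K$ and $|z|^9$ in $\widetilde K$. So $K\in C^4$ with locally Lipschitz fourth derivatives, and $\widetilde K\in C^8$.

\begin{lemma}\label{kern}
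We have $F,F'\in\cA$. The functions
$$\lambda\mapsto(\partial^\gamma K)(\lambda z)\quad(1\le|\gamma|\le5),\qquad
\lambda\mapsto(\partial^\gamma\widetilde K)(\lambda z)\quad(6\le|\gamma|\le8)$$
are bounded in $\cA$ uniformly in $z\ne0$. Their limit at $\lambda=0$ is $0$ if $|\gamma|=1$, and $a_n\partial^\gamma|z|^n$ if $n=|\gamma|\ge2$.
\end{lemma}

\begin{proof}
By dilation invariance we may take $|z|=1$. Each function in the statement has the form
$$u(\lambda)=c+P_1(1/\lambda)+e^{i\lambda}P_2(1/\lambda)+e^{-\lambda}P_3(1/\lambda).$$
Here $c$ is bounded, and the $P_j$ are polynomials without constant term, of bounded degree and with bounded coefficients. The power series of $F$ shows that $u$ has no pole at $0$, and gives the stated limit. So $u$ is entire, and by Cauchy's estimates its derivatives are bounded on $[0,1]$ uniformly in $z$. It follows that $u-c$ and $\lambda u'-iP_2'(0)e^{i\lambda}$ are bounded in $H^1(0,\infty)$.
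\end{proof}

The next lemma turns bounds in $\cA$ into time decay.

\begin{lemma}\label{osc}
Let $u\in\cA$ have compact support in $[0,\infty)$, and let $\kappa\in\{2,4\}$. Then, with constants independent of $u$,
\begin{align}
\Big|\int_0^\infty e^{-it\lambda^\kappa}\lambda^su\,d\lambda\Big|&\lesssim|t|^{-\frac{s+1}\kappa}\|u\|_\cA,&&-1<s\le\kappa,\label{osc1}\\
\Big|\int_0^\infty\sin(t\lambda^2)\lambda^su\,d\lambda\Big|&\lesssim|t|^{-\frac{s+1}2}\|u\|_\cA,&&-3<s\le2.\label{osc2}
\end{align}
Moreover, as $t\to+\infty$,
\begin{equation}\label{osc3}
t^{\frac12}\int_0^\infty\cos(t\lambda^2)u\,d\lambda\to\sqrt{\frac\pi8}\,u(0),\qquad
t^{-\frac12}\int_0^\infty\frac{\sin(t\lambda^2)}{\lambda^2}u\,d\lambda\to2\sqrt{\frac\pi8}\,u(0).
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|u\|_\cA=1$, and let $\tau\ge\tau_0:=|t|^{-1/\kappa}$. An integration by parts gives
$$\Big|\int_\tau^\infty e^{-it\lambda^\kappa}\lambda^su\,d\lambda\Big|
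\lesssim\frac{\tau^{s+1-\kappa}}{|t|}+\frac1{|t|}\Big|\int_\tau^be^{-it\lambda^\kappa}\lambda^{s-\kappa}\big((s+1-\kappa)u+\lambda u'\big)d\lambda\Big|,$$
where $b>\tau$ lies beyond the support of $u$. Write the last bracket as $\int e^{i\rho\lambda}d\nu(\rho)$ with $\|\nu\|\lesssim1$. On $[\tau,b]$ the phase $\rho\lambda-t\lambda^\kappa$ has second derivative of modulus at least $\tau_0^{-2}$, and $\lambda^{s-\kappa}$ is nonincreasing. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} bounds the last integral by $C\tau_0\tau^{s-\kappa}$. Hence for every $s\le\kappa$,
\begin{equation}\label{tail}
\Big|\int_\tau^\infty e^{-it\lambda^\kappa}\lambda^su\,d\lambda\Big|\lesssim|t|^{-1}\tau^{s+1-\kappa}.
\end{equation}
Taking $\tau=\tau_0$ and estimating the integrals over $[0,\tau_0]$ by absolute values, we obtain \eqref{osc1} and \eqref{osc2}.

The first expression in \eqref{osc3} equals $\int_0^\infty\cos(p^2)u(p/\sqrt t)\,dp$. By \eqref{tail}, the range $p\ge A\ge1$ contributes $O(1/A)$ uniformly in $t$. Letting $t\to\infty$ and then $A\to\infty$ gives the first limit. The second follows by integration in $t$.
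\end{proof}

We close this section with a local Wiener lemma, combined with the Schur complement formula. Let $X$ be a $\sigma$-finite measure space and let $I$ be compact. By Cauchy--Schwarz, the pairing of two elements of $L^2(X;\cA(I))$ lies in $\cA(I)$, with norm at most the product of their norms. Likewise, a kernel in $L^2(X\times X;\cA(I))$ acts boundedly on $L^2(X;\cA(I))$.

\begin{lemma}\label{inv}
Let $\MM(\lambda)=\mathbb U+T(\lambda)$ on $L^2(X)$. Here $\mathbb U$ is multiplication by a function with values $\pm1$, and $T$ has a symmetric kernel in $L^2(X\times X;\cA(J))$, with $J$ compact. Suppose that $\lambda_0\in J$ and that $\ker\MM(\lambda_0)$ has a basis $\{\bff_i\}$, possibly empty, of real vectors.

Then, on some interval $I$ that is a neighbourhood of $\lambda_0$ in $J$, there are operators $\GG(\lambda)$, acting boundedly on $L^2(X;\cA(I))$, with the following property. Whenever the matrix
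$$\cB_{ij}(\lambda)=(\bff_i,\MM\bff_j)-(\MM\bff_i,\GG\MM\bff_j)$$
is invertible, so is $\MM(\lambda)$, and
\begin{equation}\label{schur}
\MM^{-1}=\GG+\sum_{i,j}(\cB^{-1})_{ij}\,(\bff_i-\GG\MM\bff_i)\otimes(\bff_j-\GG\MM\bff_j).
\end{equation}
\end{lemma}

\begin{proof}
The orthogonal projection $S$ onto $\ker\MM(\lambda_0)$ has finite rank and a real symmetric kernel. Transposing $\MM(\lambda_0)S=0$ gives $S\MM(\lambda_0)=0$. Hence $\MM(\lambda_0)+S$ is injective, and it is invertible by the Fredholm alternative. Its inverse is $\mathbb U$ plus a Hilbert--Schmidt operator, so it is bounded on $L^2(X;\cA(I))$ uniformly in $I$. With $Q=1-S$,
$$Q\MM(\lambda)Q+S=\MM(\lambda_0)+S+Q\big(T(\lambda)-T(\lambda_0)\big)Q.$$
By Lemma \ref{alg}(i) and dominated convergence, $T-T(\lambda_0)$ tends to zero in $L^2(X\times X;\cA(I))$ as $I$ shrinks. A Neumann series therefore defines $\GG=Q(Q\MM Q+S)^{-1}Q$, and $\GG$ equals its transpose.

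Now write $\mathbf u=\sum s_j\bff_j+Q\mathbf u$. The equation $\MM\mathbf u=\mathbf h$ is equivalent to
$$Q\mathbf u=\GG\Big(\mathbf h-\sum_js_j\MM\bff_j\Big),\qquad\sum_j\cB_{ij}s_j=(\bff_i-\GG\MM\bff_i,\mathbf h)\quad\text{for all }i.$$
This proves \eqref{schur}.
\end{proof}

\section{Low energy decay estimates}

In Sections 3 and 4 and in the Appendix, $V$ satisfies \eqref{V}.

\subsection{Asymptotic expansions of the resolvent near zero}
Let $P_0(x,y)$ be the kernel of the orthogonal projection onto $\ker H$. It is real, and so it does not contribute to \eqref{stone}.

\begin{theorem}\label{expansion}
There is $\epsilon>0$ such that $M(\lambda)$ is invertible for $0<\lambda\le\epsilon$ and the following statements hold on $[0,\epsilon]$.
\begin{itemize}
\item[(i)] If $\cN_2=\cN_4$, then $R(\lambda;x,y)=-\lambda^{-4}P_0(x,y)+\OA(\lambda^{-1})$.
\item[(ii)] If $\cN_2\ne\cN_4$, then for a suitable basis $\{\phi_i\}$ of $\cN_2$,
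$$R=-\frac{P_0}{\lambda^4}+\frac1{\lambda^3}\sum_{i,j}c_{ij}(\lambda)\,\phi_i\otimes\phi_j+\frac1{\lambda^2}\sum_i(\phi_i\otimes\zeta_i+\zeta_i\otimes\phi_i)+\OA(\lambda^{-1}).$$
Here $c_{ij}(\lambda)$ and $\zeta_i(\lambda,x)$ are $\OA(1)$, and $(c_{ij}(0))=\omega^3\Gamma$ for a real positive semidefinite matrix $\Gamma$ of rank $\dim\cN_2-\dim\cN_4$.
\item[(iii)] If $\cN_1=\R\phi$ and $\phi(x)\to c\ne0$ as $|x|\to\infty$, then $\lambda R(\lambda;x,y)\to a_0c^{-2}\phi(x)\phi(y)$ pointwise and boundedly as $\lambda\to0$.
\end{itemize}
\end{theorem}

To prepare for the proof, define
$$E(\lambda,x)=a_0^{-1}F(\lambda|x|),\qquad D(\lambda;x,y)=R_0(\lambda;x,y)-\frac{a_0}\lambda E(\lambda,x)E(\lambda,y).$$
The kernel $D$ is symmetric in $x$ and $y$, and
$$D(\lambda;x,y)=\int_{|x|}^{|x-y|}F'(\lambda s)\,ds-E(\lambda,x)\int_0^{|y|}F'(\lambda s)\,ds.$$
By Lemmas \ref{kern} and \ref{alg}(ii), uniformly in compact $I$,
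\begin{equation}\label{Dbound}
\|D\|_{\cA(I)}\lesssim\min(|x|,|y|),\qquad\|\lambda D\|_{\cA(I)}\lesssim1,\qquad\|\lambda^{\frac12}D\|_{\cA(I)}\lesssim\min(|x|,|y|)^{\frac12}.
\end{equation}
At $\lambda=0$ the kernel equals $D_0(x,y)=(|x|+|y|-|x-y|)/8\pi$.

Let $X$ be $\R^3$ together with one extra point of unit mass, so that $L^2(X)=L^2(\R^3)\oplus\mathbb C$. Set
$$\MM(\lambda)=\begin{pmatrix}U+vDv&vE\\(vE,\cdot)&-\lambda/a_0\end{pmatrix},\qquad
\bfr_x(\lambda)=\begin{pmatrix}vD(\lambda;\cdot,x)\\E(\lambda,x)\end{pmatrix}.$$
Since $\min(|x|,|y|)^2\le|x||y|$, it follows from \eqref{V} and \eqref{Dbound} that $\MM$ has the form required in Lemma \ref{inv}, with $J=[0,1]$. It also follows that $\lambda^{1/2}\bfr_x$ is bounded in $L^2(X;\cA([0,1]))$ uniformly in $x$, and vanishes at $\lambda=0$.

For $\lambda>0$, the Schur complement of the scalar entry of $\MM$ is $M$. Thus $\MM$ is invertible exactly when $M$ is, and in that case
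$$(\bfr_x,\MM^{-1}\bfr_y)=-\frac{a_0}\lambda E(\lambda,x)E(\lambda,y)+\big(vR_0(\lambda;\cdot,x),M^{-1}vR_0(\lambda;\cdot,y)\big).$$
Comparing with \eqref{res}, we obtain
\begin{equation}\label{bordered}
R(\lambda;x,y)=D(\lambda;x,y)-(\bfr_x,\MM(\lambda)^{-1}\bfr_y).
\end{equation}

For $\phi\in\cN_k$ put $g_\phi=-V\phi$. Then $\jp y^kg_\phi\in L^1$, so the moment tensors $m_j(\phi)=\int y^{\otimes j}g_\phi(y)\,dy$ exist for $0\le j\le k$. The following proposition is proved in the Appendix.

\begin{proposition}\label{class}
\begin{itemize}
\item[(i)] The map $\phi\mapsto\bff_\phi=(-Uv\phi,\phi(0))^T$ is a bijection from $\cN_1$ onto the real vectors of $\ker\MM(0)$. Each $\phi\in\cN_1$ satisfies $m_0(\phi)=0$ and
$$\phi=D_0g_\phi+\phi(0)=G_0*g_\phi+c_\phi$$
with a real constant $c_\phi$. It has a limit at infinity if and only if $m_1(\phi)=0$, and the limit is then $c_\phi$.
\item[(ii)] For $k=1,2,3$ and $\phi\in\cN_k$, the following are equivalent: {\rm(a)} $\phi\in\cN_{k+1}$; {\rm(b)} $\phi=o(|x|^{1-k})$ at infinity; {\rm(c)} $c_\phi=0$ and $m_k(\phi)=0$.
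\item[(iii)] The complex span of $\cN_3$ is $\ker H$.
\end{itemize}
\end{proposition}

Consequently, if $\phi\in\cN_k$ with $1\le k\le4$, then all moments of $g_\phi$ of order less than $k$ vanish. As in \cite{DZ}, Taylor's formula then yields
\begin{equation}\label{taylor}
(g_\phi,\Psi)=\sum_{|\gamma|=k}(h_{\phi,\gamma},\partial^\gamma\Psi)
\end{equation}
for every $\Psi\in C^k$ with bounded derivatives of order $k$, where
$$h_{\phi,\gamma}(z)=\frac k{\gamma!}\int_0^1(1-\theta)^{k-1}\theta^{-3}(z/\theta)^\gamma g_\phi(z/\theta)\,d\theta.$$
These functions are real and integrable, and $\int h_{\phi,\gamma}=\frac1{\gamma!}\int y^\gamma g_\phi$.

We now compute the action of $\MM(\lambda)$ on $\ker\MM(0)$. For a polynomial $P(x,y)$, let $[P]_{l,k}$ be its part of degree $l$ in $x$ and degree $k$ in $y$.

\begin{lemma}\label{action}
Let $\phi\in\cN_k$ with $1\le k\le4$. The following statements hold on $[0,1]$.
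\begin{itemize}
\item[(i)] We have
$$(\bfr_x,\bff_\phi)=\phi(x)+\lambda^{k-1}w_\phi(\lambda,x),\qquad\MM\bff_\phi=\lambda^{k-\frac12}\bfy_\phi(\lambda),$$
where $w_\phi=\OA(1)$ and $\bfy_\phi\in L^2(X;\cA([0,1]))$. Both $w_\phi$ and $\bfy_\phi$ vanish at $\lambda=0$.
\item[(ii)] Let $\psi\in\cN_l$ and $n=k+l$. Then, with some $u\in\cA([0,1])$,
$$(\bff_\psi,\MM\bff_\phi)=\begin{cases}\lambda^{n-1}u(\lambda),&n\le5,\\ \lambda^4(\psi,\phi)+\lambda^{n-1}u(\lambda),&k=l\in\{3,4\}.\end{cases}$$
\item[(iii)] If $k,l\le3$, then
$$-\omega^{n-1}u(0)=b_0^{-1}\beta_l(\psi)\beta_k(\phi)-b_nB_{l,k}(\psi,\phi).$$
Here $\beta_1(\phi)=c_\phi$, $\beta_2(\phi)=-b_2\tr m_2(\phi)$ and $\beta_3(\phi)=0$. The number $B_{l,k}(\psi,\phi)$ is real, and for even $n$ it equals $\iint[|x-y|^n]_{l,k}\,g_\psi(x)g_\phi(y)\,dxdy$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $W=R_0g_\phi-G_0*g_\phi$ and $q_\phi=c_\phi-W(\lambda,0)=\phi(0)-(R_0g_\phi)(0)$. Since $(E,g_\phi)=a_0^{-1}\lambda(R_0g_\phi)(0)$, we have
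$$(\bfr_x,\bff_\phi)=(Dg_\phi)(x)+\phi(0)E(\lambda,x)=\phi(x)+\widetilde w(\lambda,x),$$
where
$$\widetilde w(\lambda,x)=W(\lambda,x)-W(\lambda,0)+q_\phi\,(E(\lambda,x)-1).$$
The same computation and $m_0(\psi)=0$ give
\begin{equation}\label{Mf}
\MM\bff_\phi=\begin{pmatrix}v\widetilde w\\-\lambda q_\phi/a_0\end{pmatrix},\qquad
(\bff_\psi,\MM\bff_\phi)=(g_\psi,W)-\frac\lambda{a_0}q_\psi q_\phi.
\end{equation}
We have $R_0(\lambda;x,y)-G_0(x-y)=\lambda^{-1}K(\lambda(x-y))$. So by \eqref{taylor},
\begin{equation}\label{W}
W(\lambda,x)=(-1)^k\lambda^{k-1}\sum_{|\gamma|=k}\int(\partial^\gamma K)(\lambda(x-y))h_{\phi,\gamma}(y)\,dy.
\end{equation}
Lemma \ref{kern} shows that $W=\OA(\lambda^{k-1})$ and $\nabla_xW=\OA(\lambda^k)$. As $c_\phi=0$ for $k\ge2$, also $q_\phi=\OA(\lambda^{k-1})$. Together with $E-1=a_0^{-1}\lambda\int_0^{|x|}F'(\lambda s)\,ds$, these bounds give
$$\|\lambda^{-k}\widetilde w\|_{\cA([0,1])}\lesssim|x|,\qquad\|\lambda^{1-k}\widetilde w\|_{\cA([0,1])}\lesssim1.$$
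By Lemma \ref{alg}(ii), $\lambda^{1/2-k}\widetilde w$ has norm $O(|x|^{1/2})$. Both $\lambda^{1/2-k}\widetilde w$ and $\lambda^{1-k}\widetilde w$ vanish at $\lambda=0$. Since $|x|^{1/2}v\in L^2$, part (i) follows from \eqref{Mf}.

(ii) The last term in \eqref{Mf} is $\OA(\lambda^{n-1})$. If $n\le5$, then \eqref{W} shows that $W$ has bounded continuous derivatives of order $l$. Applying \eqref{taylor} to $g_\psi$, we find
\begin{equation}\label{gW}
(g_\psi,W)=(-1)^k\lambda^{n-1}\sum_{|\gamma|=k,\,|\gamma'|=l}\iint(\partial^{\gamma+\gamma'}K)(\lambda(x-y))h_{\psi,\gamma'}(x)h_{\phi,\gamma}(y)\,dxdy.
\end{equation}
This is $\OA(\lambda^{n-1})$ by Lemma \ref{kern}.

Next let $k=l\in\{3,4\}$. Pair \eqref{W} with $g_\psi$, integrate first in $x$, and insert $K=\widetilde K+G_4$. The term $\widetilde K$ gives the right side of \eqref{gW} with $\widetilde K$ in place of $K$, which is again $\OA(\lambda^{n-1})$. The term $G_4$ gives
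$$\lambda^4\sum_{|\gamma|=k}(h_{\phi,\gamma},Y_\gamma),\qquad Y_\gamma(y)=\int(\partial^\gamma G_4)(y-x)g_\psi(x)\,dx.$$
The function $\partial^\gamma G_4$ is homogeneous of degree $5-k<k$. We may therefore subtract from $(\partial^\gamma G_4)(y-x)$ its Taylor polynomial in $x$ of degree $5-k$, and the remainder is $O(|x|^{5-k}\min(1,|x|/|y|))$. Hence $Y_\gamma$ is bounded and vanishes at infinity.

We also have $\Delta^4Y_\gamma=\partial^\gamma g_\psi$. The function $(i\xi)^\gamma|\xi|^{-8}\widehat g_\psi$ is integrable, because $|\widehat g_\psi|\lesssim\min(1,|\xi|^k)$. Its inverse Fourier transform differs from $Y_\gamma$ by a polynomial vanishing at infinity, so the two are equal. Finally, \eqref{taylor} gives $\widehat g_\phi(-\xi)=\sum(i\xi)^\gamma\widehat h_{\phi,\gamma}(-\xi)$. Therefore
$$\sum_{|\gamma|=k}(h_{\phi,\gamma},Y_\gamma)=(2\pi)^{-3}\int|\xi|^{-8}\widehat g_\phi(-\xi)\widehat g_\psi(\xi)\,d\xi=(\psi,\phi).$$

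(iii) By \eqref{W} and Lemma \ref{kern}, the value of $\lambda^{1-k}q_\phi$ at zero is $c_\phi$, $-a_2\tr m_2(\phi)$ and $0$ for $k=1,2,3$ respectively. In each case it is $\omega^{1-k}\beta_k(\phi)$. Next divide \eqref{gW}, or its version with $\widetilde K$, by $\lambda^{n-1}$. The value at zero is $a_nB_{l,k}(\psi,\phi)$, where
$$B_{l,k}(\psi,\phi)=(-1)^k\sum_{\gamma,\gamma'}\iint(\partial^{\gamma+\gamma'}|\cdot|^n)(x-y)h_{\psi,\gamma'}(x)h_{\phi,\gamma}(y)\,dxdy\in\R.$$
For even $n$ the derivatives here are constants, and the stated formula follows from $\int h_{\phi,\gamma}=\frac1{\gamma!}\int y^\gamma g_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Choose an $L^2$-orthonormal basis $\{\phi_i\}_{i\in J_e}$ of $\cN_3$. Extend it by $\{\phi_i\}_{i\in J_2}$ to a basis of $\cN_2$, and then by $\{\phi_i\}_{i\in J_1}$ to a basis of $\cN_1$. Put $J_r=J_1\cup J_2$. Any of these index sets may be empty. Let $d=4$ if $\cN_2=\cN_4$, and $d=3$ otherwise. Set $k_i=1,2,d$ on $J_1,J_2,J_e$ respectively, so that $\phi_i\in\cN_{k_i}$. Since $J_2$ is empty when $d=4$, we have $k_i+k_j\le5$ unless $i,j\in J_e$.

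\smallskip
\emph{Step 1: reduction to a matrix.}
The operator $\MM(0)$ is real, so Lemma \ref{inv} applies at $\lambda_0=0$ with $\bff_i=\bff_{\phi_i}$. By Lemma \ref{action},
$$\cB=\Lambda(\cC+\mu^{-1}1_e)\Lambda,\qquad\Lambda=\operatorname{diag}(\lambda^{k_i-\frac12}),\qquad\mu=\lambda^{2d-5}.$$
Here $1_e$ is the coordinate projection onto $J_e$, and $\cC=\OA(1)$ is symmetric. The terms $(\bfy_{\phi_i},\GG\bfy_{\phi_j})$ in $\cC$ vanish at zero. Hence for $k_i,k_j\le3$ the number
\begin{equation}\label{N}
N_{ij}=-\omega^{k_i+k_j-1}\cC_{ij}(0)
\end{equation}
is real and is given by Lemma \ref{action}(iii).

\smallskip
\emph{Step 2: inversion of the matrix.}
We indicate blocks by the subscripts $r$ and $e$. For $p\in\R^{J_r}$ let $\phi^{(k)}=\sum_{i\in J_k}p_i\phi_i$, $k=1,2$, and write $c=c_{\phi^{(1)}}$, $m_1=m_1(\phi^{(1)})$, $m_2=m_2(\phi^{(2)})$. We have
$$[|x-y|^2]_{1,1}=-2x\cdot y,\qquad[|x-y|^4]_{2,2}=4(x\cdot y)^2+2|x|^2|y|^2.$$
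So by \eqref{signs}, with Euclidean norms for tensors,
$$p^TN_{rr}p=b_0^{-1}(c-b_2\tr m_2)^2+2b_2|m_1|^2+|b_4|\big(4|m_2|^2+2(\tr m_2)^2\big).$$
If this vanishes, then $m_1=0$, $m_2=0$ and $c=0$. Proposition \ref{class}(ii) then gives $\phi^{(1)}\in\cN_2$ and $\phi^{(2)}\in\cN_3$, that is, $p=0$. Thus $N_{rr}$ is positive definite.

By Lemma \ref{alg}(i), $\cC_{rr}^{-1}=\OA(1)$ on a small interval $[0,\epsilon]$. Put $Z=\cC_{ee}-\cC_{er}\cC_{rr}^{-1}\cC_{re}$. After decreasing $\epsilon$, we also have $(1+\mu Z)^{-1}=\OA(1)$. Then $\cX=(\cC+\mu^{-1}1_e)^{-1}$ exists for $0<\lambda\le\epsilon$, and its blocks are
\begin{equation}\label{X}
\begin{gathered}
\cX_{ee}=\mu-\mu^2Z(1+\mu Z)^{-1},\qquad
\cX_{re}=\cX_{er}^T=-\cC_{rr}^{-1}\cC_{re}\cX_{ee},\\
\cX_{rr}=\cC_{rr}^{-1}+\cC_{rr}^{-1}\cC_{re}\cX_{ee}\cC_{er}\cC_{rr}^{-1}.
\end{gathered}
\end{equation}
In particular, $\MM(\lambda)$ and $M(\lambda)$ are invertible for these $\lambda$.

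\smallskip
\emph{Step 3: the expansions.}
Let $\eta_i(\lambda,x)=w_{\phi_i}(\lambda,x)-(\lambda^{1/2}\bfr_x,\GG\bfy_{\phi_i})$. This function is $\OA(1)$ and vanishes at $\lambda=0$. From \eqref{bordered} and \eqref{schur},
\begin{equation}\label{master}
\lambda R=\lambda D-(\lambda^{\frac12}\bfr_x,\GG\lambda^{\frac12}\bfr_y)-\sum_{i,j}\cX_{ij}\,(\lambda^{1-k_i}\phi_i+\eta_i)\otimes(\lambda^{1-k_j}\phi_j+\eta_j).
\end{equation}
The first two terms are $\OA(1)$ and vanish at $\lambda=0$. For $i\in J_1$, the factor $\phi_i+\eta_i$ is $\OA(1)$.

If $d=4$, then $J_2$ is empty, $\cX_{re}=\OA(\lambda^3)$ and $\cX_{ee}=\lambda^3+\OA(\lambda^6)$. Thus the sum in \eqref{master} is $\lambda^{-3}P_0+\OA(1)$, which proves (i). In the situation of (iii), $\cX$ is a scalar, $m_1(\phi)=0$ and $N=c^2/b_0$. Hence $\cX(0)=-a_0c^{-2}$, and (iii) follows.

If $d=3$, then $\lambda^{1-k_i}\cX_{ij}=\OA(\lambda^{-1})$ for $i\in J_2\cup J_e$ and all $j$. The terms of \eqref{master} with exactly one singular factor $\lambda^{1-k_i}\phi_i$, $k_i\ge2$, therefore give the sum containing the $\zeta_i$. By \eqref{X}, the terms with two singular factors give $-\lambda^{-3}P_0+\lambda^{-2}\sum c_{ij}\phi_i\otimes\phi_j$, with a symmetric matrix $c_{ij}=\OA(1)$. Using \eqref{N}, $\omega^{-1}=-\omega^3$ and $\omega^{-5}=\omega^3$, we obtain at $\lambda=0$
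$$c_{ij}(0)=\begin{cases}
-(\cC_{rr}^{-1})_{ij}=\omega^3(N_{rr}^{-1})_{ij},&i,j\in J_2,\\
(\cC_{rr}^{-1}\cC_{re})_{ij}=-\omega^3(N_{rr}^{-1}N_{re})_{ij},&i\in J_2,\ j\in J_e,\\
Z_{ij}=\omega^3(N_{er}N_{rr}^{-1}N_{re}-N_{ee})_{ij},&i,j\in J_e.
\end{cases}$$

\smallskip
\emph{Step 4: the rank of $\Gamma$.}
The last formula says that $(c_{ij}(0))=\omega^3\Gamma$, where $\Gamma$ is the matrix of the quadratic form
\begin{equation}\label{form}
(p-N_{re}s)^TN_{rr}^{-1}(p-N_{re}s)-s^TN_{ee}s,\qquad p\in\R^{J_2}\subset\R^{J_r},\quad s\in\R^{J_e}.
\end{equation}
Let $\phi=\sum_{i\in J_e}s_i\phi_i$. Since $[|x-y|^6]_{3,3}=-8(x\cdot y)^3-12|x|^2|y|^2\,x\cdot y$, we have
$$-s^TN_{ee}s=|b_6|\Big(8|m_3(\phi)|^2+12\Big|\int|y|^2y\,g_\phi(y)\,dy\Big|^2\Big).$$
So \eqref{form} is nonnegative, and it vanishes exactly when $\phi\in\cN_4$ and $p=N_{re}s$. For $i\in J_1$, the component $(N_{re}s)_i=-b_4B_{1,3}(\phi_i,\phi)$ is a linear function of $m_3(\phi)$. Hence $N_{re}s$ does lie in $\R^{J_2}$ when $\phi\in\cN_4$. It follows that $\dim\ker\Gamma=\dim\cN_4$, which completes the proof of (ii).
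\end{proof}

\subsection{Low energy decay estimates}
Fix $\chi\in C_c^\infty([0,\epsilon))$ with $\chi=1$ near zero, and put $P_{\rm low}=\chi(H^{1/4})\Pac$. We say that an operator $P$ \emph{has the free decay} if
\begin{gather*}
\|e^{-it\sqrt H}P\|_{\LL}\lesssim|t|^{-\frac32},\qquad
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}P\Big\|_{\LL}\lesssim|t|^{-\frac12},\\
\|e^{-itH}P\|_{\LL}\lesssim|t|^{-\frac34}.
\end{gather*}
If $\varphi\in\cA$ is supported in $I$ and $u\in\cA(I)$, the product rule gives
\begin{equation}\label{cut}
\|\varphi u\|_\cA\le\theta_I^{-1}\|\varphi\|_\cA\|u\|_{\cA(I)}.
\end{equation}

\begin{theorem}\label{low}
If $\cN_2=\cN_4$, then $P_{\rm low}$ has the free decay. If $\cN_2\ne\cN_4$, there are $A_t$, $B_t$ and $\Pi$ as in Theorem \ref{main2}, satisfying \eqref{limits}, for which \eqref{rem} holds with $P_{\rm low}$ in place of $\Pac$.
\end{theorem}

\begin{proof}
Insert Theorem \ref{expansion} into \eqref{stone}. The real term $\lambda^{-4}P_0$ drops out. By \eqref{cut}, the remainder $\OA(\lambda^{-1})$ contributes $\lambda^2u$ to $\chi\lambda^3\im R$, where $u$ is bounded in $\cA$ uniformly in $x,y$. Now \eqref{osc1}, with $(\kappa,s)=(2,2),(2,0),(4,2)$, gives the three free rates for this contribution. This settles the first case.

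In the second case, let $A_t$ and $B_t$ be the contributions of the two sums in Theorem \ref{expansion}(ii) to the cosine and sine propagators. Then \eqref{rem} holds for $P_{\rm low}$. The $\phi_i$ are real, so each of $A_t,B_t$ has the form $\sum_i(\phi_i\otimes\alpha_i+\alpha_i'\otimes\phi_i)$ and has rank at most $2\dim\cN_2$. Both sums are $\OA(\lambda^{-3})$. Hence \eqref{osc1} with $s=0$ and \eqref{osc2} with $s=-2$ give the stated bounds for $A_t$ and $B_t$.

By the same estimates with $s=1$ and $s=-1$, the sum containing the $\zeta_i$ contributes $O(|t|^{-1})$ to $A_t$ and $O(1)$ to $B_t$. For the other sum we apply \eqref{osc3} to the scalar functions $\chi\im c_{ij}$, which equal $2^{-1/2}\Gamma_{ij}$ at zero. This gives \eqref{limits} with
$$\Pi=\frac1{\sqrt\pi}\sum_{i,j}\Gamma_{ij}\,\phi_i\otimes\phi_j.$$
Since the $\phi_i$ are linearly independent, $\Pi$ has the same rank as $\Gamma$.
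\end{proof}

\section{High energy decay estimates}

We now treat the rest of the spectrum, including the embedded eigenvalues. Let $P_{\rm high}=\Pac-P_{\rm low}$.

\begin{theorem}\label{high}
The operator $M(\lambda)$ is invertible for all but finitely many $\lambda>0$, and $P_{\rm high}$ has the free decay.
\end{theorem}

The proof rests on the following two statements.

\begin{lemma}\label{embedded}
Let $\lambda_0>0$. Then $\ker M(\lambda_0)$ has a basis of real functions. If $f\in\ker M(\lambda_0)$ is real, then $\phi=R_0(\lambda_0)vf$ is real and belongs to $L^1\cap L^\infty$. Moreover, $f=-Uv\phi$ and $(\Delta^2-\lambda_0^4)\phi=vf$.
\end{lemma}

\begin{proof}
Let $M(\lambda_0)f=0$, and put $g=vf\in L^1$ and $\phi=R_0(\lambda_0)g$. Then $f=-Uv\phi$ and $(\Delta^2-\lambda_0^4)\phi=g=-V\phi$. We have
$$\im R_0(\lambda_0;x,y)=\frac1{32\pi^2\lambda_0}\int_{S^2}e^{i\lambda_0\theta\cdot(x-y)}\,d\theta.$$
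So $\im(\bar f,Mf)=0$ forces $\widehat g=0$ on the sphere $|\xi|=\lambda_0$. Hence $(\im R_0)g=0$, and $f$ is annihilated by both of the real operators $\re M$ and $\im M$. This proves the assertions about real functions.

It remains to prove the decay. We have $|R_0(\lambda_0;x,y)|\lesssim\jp{x-y}^{-1}\lesssim\jp y\jp x^{-1}$. Thus $\phi$ is bounded, and $\jp yg\in L^1$ by \eqref{V}. It follows that $|\phi|\lesssim\jp x^{-1}$, and so $\jp y^2g\in L^1$. For $|x|\ge1$,
$$\Big|R_0(\lambda_0;x,y)-\frac{e^{i\lambda_0|x|}}{8\pi\lambda_0^2|x|}e^{-i\lambda_0y\cdot x/|x|}\Big|\lesssim\frac{\jp y^2}{|x|^2}.$$
This follows from Taylor's formula if $|y|\le|x|/2$, and from the boundedness of both terms otherwise. As $\widehat g$ vanishes on the sphere, we get $|\phi|\lesssim\jp x^{-2}$. Therefore $\phi\in L^2$ and $\jp y^3g\in L^1$.

Now $\widehat g$ has three bounded continuous derivatives and vanishes on the sphere. So $\widehat\phi=\widehat g/(|\xi|^4-\lambda_0^4)$ is $C^2$, and its derivatives of order at most two are $O(\jp\xi^{-4})$. We conclude that $\jp x^2\phi\in L^2$, whence $\phi\in L^1$.
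\end{proof}

\begin{proposition}\label{local}
Every $\lambda_0>0$ is interior to a compact interval $I\subset(0,\infty)$ such that $M(\lambda)$ is invertible on $I\setminus\{\lambda_0\}$ and $\im R=\OA(1)$ on $I$.
\end{proposition}

\begin{proof}
Near $\lambda_0$ we have $R_0=\OA(1)$. Choose a real basis $\{f_i\}$ of $\ker M(\lambda_0)$ for which the functions $\phi_i=R_0(\lambda_0)vf_i$ are orthonormal, and apply Lemma \ref{inv} to $M$ with $X=\R^3$. Let $z=\lambda^4-\lambda_0^4$. Then
$$R_0(\lambda)vf_i=\phi_i+zR_0(\lambda)\phi_i.$$
Indeed, this holds for nonreal $\lambda^4$ by the Fourier transform, and it persists on the real axis because $vf_i$ and $\phi_i$ are integrable. Since $\phi_i\in L^1$, we also have $R_0\phi_i=\OA(1)$. Consequently,
$$Mf_i=z\,vR_0\phi_i,\qquad(f_i,Mf_j)=z\delta_{ij}+z^2(\phi_i,R_0\phi_j).$$
Thus $\cB=z(1+z\,\OA(1))$. By Lemma \ref{alg}(i), $\cB^{-1}=z^{-1}+\OA(1)$ for $\lambda\ne\lambda_0$ in a small interval $I$. Furthermore,
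$$\big(vR_0(\lambda;\cdot,x),f_i-\GG Mf_i\big)=\phi_i(x)+z\,\OA(1).$$
Substituting \eqref{schur} into \eqref{res}, we arrive at
$$R(\lambda;x,y)=-z^{-1}\sum_i\phi_i(x)\phi_i(y)+\OA(1).$$
The singular term is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By dilation, $\|\lambda^{-1}\|_{\cA([L,\infty))}\lesssim1/L$. Hence, for every $L'>L$, the kernel of $vR_0v$ has norm at most $C\|V\|_{L^1}/L$ in $L^2(\R^6;\cA([L,L']))$. Fix $L$ so large that this is at most $1/2$. A Neumann series shows that $M(\lambda)$ is invertible for $\lambda\ge L$. Together with \eqref{res}, it also gives $\lambda R=\OA(1)$ on $[L,L']$, uniformly in $L'$. Theorem \ref{expansion}, Proposition \ref{local} and compactness now imply the first assertion.

Decompose $1-\chi=\varphi_1+\dots+\varphi_m+\varphi_\infty$ into smooth functions. Here each $\varphi_j$ is supported in an interval given by Proposition \ref{local}, while $\varphi_\infty$ is supported in $[L,\infty)$ and equals $1$ near infinity. By \eqref{cut}, the functions
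$$\varphi_j\,\lambda\im R\qquad\text{and}\qquad\varphi_\infty(\lambda)\chi(\lambda/n)\,\lambda\im R$$
are bounded in $\cA$, uniformly in $x,y$ and in large $n$. As in Theorem \ref{low}, \eqref{stone} and \eqref{osc1} give the free decay for the corresponding operators. It remains to let $n\to\infty$, using strong convergence on $L^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Theorems \ref{low} and \ref{high} give everything except the lower bounds in \eqref{freerates}. For these, let $H_a=\Delta^2+V(\cdot-a)$. If $f\in L^2$, then $(\Delta^2-i)^{-1}f$ is continuous and vanishes at infinity, so $v(\cdot-a)(\Delta^2-i)^{-1}f\to0$ in $L^2$ as $|a|\to\infty$. By \eqref{res}, $H_a\to\Delta^2$ in the strong resolvent sense.

By Theorem \ref{high}, $P_{ac}(H_a)$ is the spectral projection of $H_a$ onto $(0,\infty)$ with a fixed finite set removed. Since $\Delta^2$ has no eigenvalues, $m(H_a)P_{ac}(H_a)\to m(\Delta^2)$ strongly for every bounded continuous $m$, see \cite[Theorems VIII.20 and VIII.24]{RS}. The $\LL$ norm is translation invariant and lower semicontinuous under strong limits. Hence each norm in \eqref{freerates} is at least its free counterpart. By scaling, the free norms are positive multiples of $|t|^{-3/2}$ and $|t|^{-1/2}$.
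\end{proof}

\section{A counterexample at the critical decay rate}

In this section we prove Theorem \ref{main3}. Fix a small $\delta\in(0,1/4)$. Call a real $\vartheta\in C^\infty(\R)$ \emph{admissible} if $\vartheta=0$ on $(-\infty,0]$ and $|\vartheta^{(l)}|\le\delta$ for $1\le l\le4$. To such a function we associate
\begin{equation}\label{adm}
\phi(x)=e^{\vartheta(\log|x|)},\qquad V=-\Delta^2\phi/\phi.
\end{equation}
Then $H\phi=0$, $\phi=1$ on the unit ball, and $0<\phi\le\jp x^\delta$. With $s=\log|x|$ we have
$$\Delta^2\phi=|x|^{-4}(\partial_s+1)\partial_s(\partial_s-1)(\partial_s-2)e^\vartheta.$$
Hence $|V|\le C\delta\jp x^{-4}$ with an absolute constant $C$.

\begin{lemma}\label{spectral}
If $\delta$ is small enough, then for every admissible $\vartheta$ the operator $H$ has no positive eigenvalue, and each solution of $Hu=0$ in $L^2_{-7/4}$ is a multiple of $\phi$.
\end{lemma}

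\begin{proof}
We use the identity
\begin{equation}\label{hardy}
\int_{\R^3}\min(|x|,|y|)|y|^{-\frac72}dy=16\pi|x|^{\frac12}.
\end{equation}
With \eqref{Dbound}, it shows that $D(\lambda)V$ has norm $O(\delta)$ on $Y=\jp x^{1/2}L^\infty$, uniformly in $\lambda\ge0$. So $1+D(\lambda)V$ is invertible on $Y$.

Let $u\in L^2_{-7/4}$ solve $Hu=0$. Then $\jp y^{1/2}Vu\in L^1$, so $D_0Vu\in Y$. As $\Delta_x^2D_0(x,y)=\delta_y-\delta_0$, the function $u+D_0Vu$ is a multiple of $|x|$ plus a polynomial. It belongs to $L^2_{-9/4}$, and is therefore constant. Thus $u\in Y$, and $u$ is a multiple of $(1+D_0V)^{-1}1$. This applies in particular to $\phi$, which proves the second assertion.

Now let $H\psi=\lambda^4\psi$ with $\lambda>0$ and $\psi\in H^4$. Put $g=-V\psi$, so that $|g|\lesssim\jp x^{-4}$. The function $\widehat g=(|\xi|^4-\lambda^4)\widehat\psi$ is continuous and $\widehat\psi\in L^2$. Hence $\widehat g=0$ on $|\xi|=\lambda$. Also $(\Delta^2-\lambda^4-i\tau)^{-1}g\to\psi$ in $L^2$ as $\tau\downarrow0$. Thus $\psi=R_0(\lambda)g$, and the bound $|R_0|\le C_\lambda\jp y^{1/2}\jp x^{-1/2}$ shows that $|x|^{1/2}\psi$ is bounded.

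Suppose first that $\psi$ is radial. Since $\widehat g$ vanishes on the sphere, $\psi(x)=\int k(x,y)g(y)\,dy$, where $k$ is the spherical mean in $y$ of
$$R_0(\lambda;x,y)-R_0(\lambda;x,0)\frac{\sin\lambda|y|}{\lambda|y|}.$$
We have $|k|\lesssim|y|$, because $F$ and $F'$ are bounded. For $|y|<|x|$, the mean value formulas for $\Delta\pm\lambda^2$ give
$$|k(x,y)|=\frac{e^{-\lambda|x|}}{8\pi\lambda^2|x|}\cdot\frac{\sinh\lambda|y|-\sin\lambda|y|}{\lambda|y|}\lesssim\frac{|y|^2}{|x|}.$$
Both bounds are uniform in $\lambda$. So \eqref{hardy} yields $\sup|x|^{1/2}|\psi|\le C\delta\sup|x|^{1/2}|\psi|$, and $\psi=0$.

For general $\psi$, the radial case applied to its spherical mean shows that $\psi(0)=0$, that is, $(R_0g)(0)=0$. Then $\psi=D(\lambda)g=-D(\lambda)V\psi$, and again $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $\delta$ as in Lemma \ref{spectral} with $C\delta\le\varepsilon$. Let $f\in C_c^\infty$ be real and supported in the unit ball, with $\int f=1$. Choose a real $\zeta\in C_c^\infty((1,4))$ with $\int\zeta=0$ and $\int_0^\infty\zeta(p^2)p^2dp=1$. If $V\in L^1$ and $M(\lambda)$ is invertible on $[\mu,2\mu]$, then by \eqref{stone},
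$$\mathcal J(V,\mu):=\mu^{-3}\big(f,\zeta(\mu^{-2}\sqrt H)\Pac f\big)=\frac4\pi\int_1^2\zeta(p^2)p^2\im\big(f,\mu pR(\mu p)f\big)\,dp.$$
Note that $M(\lambda)$ is invertible on $L^2$ if and only if $1+R_0(\lambda)V$ is invertible on $L^\infty$, and then $R=(1+R_0V)^{-1}R_0$. So for fixed $\mu$, invertibility on $[\mu,2\mu]$ is an open condition on $V\in L^1$, and on this open set $\mathcal J(\cdot,\mu)$ is continuous.

We construct admissible functions $\vartheta_j$, constant on $[s_j-1,\infty)$, starting from $\vartheta_0=0$ and $s_0=1$. Given $\vartheta_{j-1}$, change it on $(s_{j-1},\infty)$ as follows, keeping it admissible. Let it first increase until $\vartheta_j(s)\ge\delta s/2$ on some interval of length one. Let it then decrease to $-j$ and stay there.

The associated potential $V_j$ has compact support, and the associated solution $\phi_j$ equals $e^{-j}$ near infinity. By Lemma \ref{spectral}, $\phi_j$ spans the space $\cN_1$ for $V_j$. Theorem \ref{expansion}(iii) therefore gives
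$$\lim_{\mu\to0}\mathcal J(V_j,\mu)=\frac4\pi(\im a_0)e^{2j}=\frac{e^{2j}}{2\pi^2}.$$
Choose $\mu_j>0$ such that the operator $M$ for $V_j$ is invertible on $[\mu_j,2\mu_j]$ and $\mathcal J(V_j,\mu_j)>e^{2j}/4\pi^2$. If an admissible $\vartheta$ agrees with $\vartheta_j$ on $(-\infty,s]$, then its potential satisfies $\|V-V_j\|_{L^1}\lesssim e^{-s}$. Hence we can choose $s_j>s_{j-1}+1$ so large that $\vartheta_j=-j$ on $[s_j-1,\infty)$, and that
\begin{equation}\label{big}
\mathcal J(V,\mu_j)>e^{2j}/4\pi^2
\end{equation}
for every admissible $\vartheta$ that agrees with $\vartheta_j$ on $(-\infty,s_j]$.

Let $\vartheta=\lim\vartheta_j$, and define $\phi$ and $V$ by \eqref{adm}. Then $\vartheta$ is admissible and \eqref{big} holds for all $j\ge1$. Since $\phi\ge|x|^{\delta/2}$ on infinitely many disjoint shells $r\le|x|\le er$, we have $\phi\notin L^2_{-(3+\delta)/2}$. Together with Lemma \ref{spectral}, this proves (i).

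By Fourier inversion there are Schwartz functions $\alpha_1,\alpha_2$ such that
$$\zeta(\tau)=\int_0^\infty\alpha_1(t)\cos(t\tau)\,dt=\int_0^\infty\alpha_2(t)\frac{\sin(t\tau)}\tau\,dt,\qquad\tau>0.$$
Moreover, $\alpha_1(0)=\frac2\pi\int\zeta=0$. The two quantities in (ii) are bounded on bounded time intervals, by the spectral theorem. If the first were bounded on $(0,\infty)$, we would get
$$\sup_j|\mathcal J(V,\mu_j)|\lesssim\int_0^\infty|\alpha_1(t)|t^{-\frac32}dt<\infty.$$
If the second were bounded, we would get the same conclusion with $\int_0^\infty|\alpha_2(t)|t^{-1/2}dt$ on the right. Either conclusion contradicts \eqref{big}, and (ii) follows.
\end{proof}

\section{Appendix: the zero energy states}

We prove Proposition \ref{class}, which extends the classification in \cite{EGT,CLSY} to potentials satisfying \eqref{V}. The following lemma gains one power of decay each time it is applied.

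\begin{lemma}\label{gronwall}
Suppose that $0\le\psi\lesssim\jp x$ and $\psi(x)\le C+C\int\min(|x|,|y|)|V(y)|\psi(y)\,dy$. Then $\psi$ is bounded.
\end{lemma}

\begin{proof}
Choose $r$ with $C\int_{|y|>r}|y||V|\le1/2$. For $\tau>0$, the number $S_\tau=\sup\psi(x)/(1+\tau|x|)$ is finite. Since $\min(|x|,|y|)(1+\tau|y|)\le|y|(1+\tau|x|)$, we have
$$S_\tau\le C+C\int_{|y|\le r}|y||V|\psi\,dy+\frac12S_\tau.$$
Thus $S_\tau$ is bounded independently of $\tau$, and we let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
Let $\phi\in\cN_1$ and $g=g_\phi$. The function $\phi-D_0g$ is bounded, and its bi-Laplacian is $m_0(\phi)\delta_0$. So it equals $m_0(\phi)G_0$ plus a polynomial. Boundedness forces $m_0(\phi)=0$ and the polynomial to be constant. Hence $\phi$ is continuous and $\phi=D_0g+\phi(0)$. It follows that $\MM(0)\bff_\phi=0$, that $\phi$ is determined by $\bff_\phi$, and that $\phi=G_0*g+c_\phi$ with $c_\phi=\phi(0)+\frac1{8\pi}\int|y|g$.

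Conversely, let $(f,c)^T\in\ker\MM(0)$ be real, and put $g=vf\in L^1$ and $\phi=D_0g+c$. Then $\int g=0$, $f=-Uv\phi$ and $c=\phi(0)$. Thus $\Delta^2\phi=g=-V\phi$. Since $|\phi|\lesssim\jp x$, Lemma \ref{gronwall} applies to $|\phi|$ and gives $\phi\in\cN_1$.

We prove (ii) by induction on $k$. If $\phi\in\cN_k$, then by the previous steps the moments of $g=g_\phi$ of order less than $k$ vanish, and $c_\phi=0$ if $k\ge2$. For $x\ne0$ put
$$\rho_k(x,y)=G_0(x-y)-\sum_{|\gamma|\le k}\frac{(-y)^\gamma}{\gamma!}\partial^\gamma G_0(x).$$
Using Taylor's formula for $|y|\le|x|/2$, and estimating term by term otherwise, we get
\begin{equation}\label{rho}
|\rho_k(x,y)|\lesssim|x|^{-k}|y|^k\min(|x|,|y|).
\end{equation}
We can now write
\begin{equation}\label{far}
\phi(x)=\Phi_k(x)+\int\rho_k(x,y)g(y)\,dy,\qquad
\Phi_k=c_\phi+\sum_{|\gamma|=k}\frac{(-1)^k}{\gamma!}\Big(\int y^\gamma g\Big)\partial^\gamma G_0.
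\end{equation}
The function $\Phi_k$ is homogeneous of degree $1-k$. The remainder is $o(|x|^{1-k})$, by \eqref{rho} and dominated convergence. So (b) holds if and only if $\Phi_k=0$ away from the origin.

For $k\le3$, the distributional derivatives $\partial^\gamma G_0$ of order $k$ are locally integrable functions. Applying $\Delta^2$ to $\Phi_k$, we see that $\Phi_k=0$ if and only if (c) holds. If (c) holds, then by \eqref{rho} and \eqref{far} the function $|x|^k|\phi|$ satisfies the hypotheses of Lemma \ref{gronwall}, which gives (a). Trivially (a) implies (b), so (ii) is proved. The assertion in (i) on the limit at infinity follows from \eqref{far} with $k=1$.

Finally, a real element of $\ker H$ lies in $H^2\subset L^\infty$, and hence in $\cN_1$. By \eqref{far}, no element of $\cN_k\setminus\cN_{k+1}$ with $k=1,2$ is square integrable. So the real elements of $\ker H$ lie in $\cN_3$. Conversely, if $\phi\in\cN_3$, then $\phi\in L^2$ and $|\xi|^4\widehat\phi=\widehat g_\phi$ is bounded. Hence $\phi\in H^2$ and $H\phi=0$. This proves (iii).
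\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

\bibitem{Bec} M. Beceanu, \emph{Dispersive estimates in $\R^3$ with threshold eigenstates and resonances}, Anal. PDE 9 (2016), 813--858.

\bibitem{BG} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012), 471--481.

\bibitem{CLSY} M. Chen, P. Li, A. Soffer and X. Yao, \emph{Decay estimates for Beam equations with potential in dimension three}, arXiv:2307.16428.

\bibitem{CCWY} S. Chen, H. Cheng, Z. Wan and X. Yao, \emph{Decay estimates for the two-dimensional Beam equation with potentials}, arXiv:2606.16793.

\bibitem{CWY} S. Chen, Z. Wan and X. Yao, \emph{Decay estimates for beam equations with potentials on the line}, arXiv:2412.09061.

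\bibitem{CHHZ} H. Cheng, S. Huang, T. Huang and Q. Zheng, \emph{Pointwise estimates for the fundamental solutions of higher order Schr\"odinger equations in low odd dimensions}, arXiv:2401.04969.

\bibitem{CSWY} H. Cheng, A. Soffer, Z. Wu and X. Yao, \emph{The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low odd dimensions}, arXiv:2505.07009.

\bibitem{DZ} J. Duoandikoetxea and E. Zuazua, \emph{Moments, masses de Dirac et d\'ecomposition de fonctions}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 693--698.

\bibitem{EKMT} I. Egorova, E. Kopylova, V. Marchenko and G. Teschl, \emph{Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited}, Russian Math. Surveys 71 (2016), 391--415.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Dispersive estimates for higher order Schr\"odinger operators with scaling-critical potentials}, arXiv:2308.11745.

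\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, \emph{On the fourth order Schr\"odinger equation in three dimensions: dispersive estimates and zero energy resonances}, J. Differential Equations 271 (2021), 152--185.

\bibitem{FSWY} H. Feng, A. Soffer, Z. Wu and X. Yao, \emph{Decay estimates for higher-order elliptic operators}, Trans. Amer. Math. Soc. 373 (2020), 2805--2859.

\bibitem{Gol} M. Goldberg, \emph{A dispersive bound for three-dimensional Schr\"odinger operators with zero energy eigenvalues}, Comm. Partial Differential Equations 35 (2010), 1610--1634.

\bibitem{GG} M. Goldberg and W. R. Green, \emph{Time integrable weighted dispersive estimates for the fourth order Schr\"odinger equation in three dimensions}, arXiv:2007.06452.

\bibitem{GS} M. Goldberg and W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimensions one and three}, Comm. Math. Phys. 251 (2004), 157--178.

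\bibitem{LWWY} P. Li, Z. Wan, H. Wang and X. Yao, \emph{Time decay estimates for fourth-order Schr\"odinger operators in dimension three}, Ann. Appl. Math. 41 (2025), 1--41.

\bibitem{MWY} H. Mizutani, Z. Wan and X. Yao, \emph{Counterexamples and weak $(1,1)$ estimates of wave operators for fourth-order Schr\"odinger operators in dimension three}, arXiv:2311.06768.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
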